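\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\vb}[1]{\langle #1\rangle_{\mathrm{b}}}

\begin{document}

\title{Fermionic vacuum polarization by a cylindrical boundary of arbitrary cross section in the cosmic string spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The fermionic condensate and the vacuum energy-momentum tensor are obtained for a massive spinor field around a cosmic string carrying a magnetic flux, with the MIT bag condition on a cylinder of arbitrary smooth cross section. On both sides of the cylinder the Green function is given by a geometrically convergent series. For a massless field the condensate is shown to be negative everywhere, for every shape. Outside a thin cylinder enclosing the string the leading terms are found in closed form. They depend on the shape through a logarithmic capacity and, for the massless energy-momentum tensor without flux, through one further explicit factor. At fixed area the coaxial circle polarizes the vacuum least. We also derive bounds that hold uniformly for a general class of boundary conditions and string cores. They give the optimal rate at which finite core effects disappear, and they show that the exponential suppression at large angle deficit is model independent.
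\end{abstract}

\section{Introduction}

Phase transitions in the early universe can leave topological defects behind, and cosmic strings are the most studied of these \cite{Vile}. Outside its core a straight string produces a flat geometry with a planar angle deficit, and it may carry a magnetic flux. Both polarize the vacuum of a quantum field. A boundary, or the core itself, adds a Casimir contribution to the vacuum expectation values (VEVs).

For a spinor field, Bezerra de Mello, Bezerra, Saharian and Tarloyan \cite{Beze08} imposed the MIT bag condition on a circular cylinder coaxial with the string. They found the condensate and the energy-momentum tensor on both sides of it, and showed that the boundary-induced parts are exponentially small at large angle deficit. Later work treated a circle with magnetic flux in $2+1$ dimensions \cite{Bell11,Beze12}, a plane orthogonal to the string \cite{Flat}, rotating states in a circular cylinder \cite{Ambr}, and three models of a circular magnetic tube \cite{Maio}. Sitenko \cite{Site} studied general boundary conditions on a circular core and calculated the induced current. Recent results include the vacuum energy of a scalar field for a circular core \cite{Grah} and bag spectra around anisotropic strings \cite{Carv}. To our knowledge, the fermionic vacuum densities are known only for boundaries and cores of rotationally symmetric shape, where the variables separate.

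In this paper we drop the rotational symmetry. We solve the bag problem for any smooth cross section, including off-axis and multiple shells, with both mass and flux present. The solution determines the sign of the massless condensate and gives the field of a thin core in closed form. We then drop the bag condition as well. This answers, for a broad class of cores, a question raised in \cite{Beze08}: when may the core be replaced by a line? For scalar fields it is known that the core can have long-range effects \cite{Alle}.

Several of our tools come from other problems. The integral equation is a form of the multiple reflection method \cite{Hans} (see \cite{Behr} for the operator theory), and its positivity property parallels that of the Kerzman--Stein equation \cite{Kerz}. The role of bag conditions in producing a condensate is discussed in \cite{Wipf}. Conformal maps have been applied to zero-energy spinors in graphene \cite{Kats}. Capacities are known to govern low-energy scalar scattering in the plane \cite{Chri} and two-dimensional critical Casimir forces \cite{Bimo}. The bounds for general cores use Weyl's circle argument \cite{Weyl}, and are similar in spirit to the passivity bounds on Casimir--Polder forces \cite{Venk}.

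The Green function is constructed in section \ref{sec:G}. Sections \ref{sec:FC} and \ref{sec:EMT} deal with the condensate and the energy-momentum tensor. The exterior of a thin cylinder is studied in section \ref{sec:Ext} and general cores in section \ref{sec:Core}. Section \ref{sec:Conc} collects the results, and the appendix contains the estimates for Bessel functions.

\section{Green function for a cylindrical shell}
\label{sec:G}

The background geometry is
\begin{equation}
ds^2=dt^2-dr^2-r^2d\phi^2-dz^2,\qquad 0\leqslant\phi\leqslant\phi_0,\qquad q=2\pi/\phi_0\geqslant1 .
\end{equation}
Points of the transverse cone are denoted by $x,y$, and $w=re^{i\phi}$. We use a locally Cartesian frame and remove the vector potential by a gauge transformation. With two commuting sets of Pauli matrices $\sigma_l$ and $\tau_l$, we take $\gamma^0=\sigma_3\tau_3$, $\gamma^0\gamma^{1,2}=\sigma_{1,2}\tau_3$ and $\gamma^0\gamma^3=\tau_1$. For momentum $k$ along the string the Hamiltonian is
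\begin{equation}
H=h\tau_3+k\tau_1,\qquad H^2=h^2+k^2, \label{H}
\end{equation}
where $h=-i\sigma_1\partial_1-i\sigma_2\partial_2+m\sigma_3$ acts on two-component spinors obeying
\begin{equation}
\Psi(r,\phi+\phi_0)=-e^{-2\pi i\alpha}e^{-i\sigma_3\phi_0/2}\Psi(r,\phi).
\end{equation}
Here $\alpha$ is the flux in units of the flux quantum. We exclude half-integer values and take $|\alpha|<1/2$.

The cross section $C$ of the shell is a finite union of disjoint smooth closed curves avoiding the apex. It separates the region $\Omega$ under consideration from the complementary region $\Omega'$. Either may be the exterior. Let $n=n_1+in_2$ be the unit normal pointing out of $\Omega$, and $\sigma_n=n_1\sigma_1+n_2\sigma_2$. The bag condition $(1+i\gamma^ln_l)\psi=0$ becomes $\Psi_2=in\Psi_1$. This is a self-adjoint boundary condition for $h$ \cite{Berr}.

The VEVs will be expressed through $G=(h-i\kappa)^{-1}$ with $\kappa>0$. We write
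\begin{equation}
m+i\kappa=\lambda e^{i\theta},\qquad G(x,x')=e^{i\theta\sigma_3/2}g(x,x')e^{i\theta\sigma_3/2}. \label{Gg}
\end{equation}
Then $g$ is a Green function of $-i\sigma_l\partial_l+\lambda\sigma_3$. The homogeneous equation is
\begin{equation}
2i\partial_wf_2=\lambda f_1,\qquad 2i\partial_{\bar w}f_1=-\lambda f_2, \label{eq}
\end{equation}
and the boundary condition is
\begin{equation}
e_-^\dagger f=0\ \text{ on } C,\qquad e_\pm=(1,\pm ine^{i\theta})^T. \label{bc}
\end{equation}
The spinors $e_\pm$ are orthogonal and $e_\pm^\dagger e_\pm=2$.

The separated solutions of (\ref{eq}) are labelled by $\nu=q(j-\alpha)$, $j=\pm1/2,\pm3/2,\ldots$:
\begin{equation}
\cI_\nu=\begin{pmatrix}I_-(\lambda r)e^{i(\nu-1/2)\phi}\\-iI_+(\lambda r)e^{i(\nu+1/2)\phi}\end{pmatrix},\qquad
\cK_\nu=\begin{pmatrix}K_-(\lambda r)e^{i(\nu-1/2)\phi}\\ iK_+(\lambda r)e^{i(\nu+1/2)\phi}\end{pmatrix}.
\end{equation}
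Here $I_\pm$ and $K_\pm$ are modified Bessel functions of order $|\nu|\pm\mathrm{sgn}(\nu)/2$. We call a solution regular in a region if it is continuous up to $C$, contains only the $\cI_\nu$ near the apex and contains only the $\cK_\nu$ at infinity. If $|\nu|<1/2$ for some mode, the condition at the apex selects a self-adjoint extension \cite{Sous}, the same one as in \cite{Beze12}.

Without the shell the Green function is Hermitian, $g_0(x,x')^\dagger=g_0(x',x)$, and
\begin{equation}
g_0(x,x')=\frac{q\lambda}{2\pi}\sum_\nu\cK_\nu(x)\cI_\nu^\dagger(x'),\qquad r>r'. \label{g0}
\end{equation}
The required jump at $r=r'$ follows from the Wronskian $I_-K_++I_+K_-=1/(\lambda r)$.

The construction of $g$ rests on one identity. Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(C)$, and put $\hat f_2=-i\bar nf_2$. Equation (\ref{eq}) gives $-2i\partial_w(\bar f_1f_2)=-\lambda|f|^2$. Integrating over $\Omega$, we find for a regular solution
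\begin{equation}
\langle f_1,\hat f_2\rangle=-\lambda\int_\Omega|f|^2d^2x. \label{id}
\end{equation}
The apex does not contribute because $rI_-I_+\to0$. Since $e_\pm^\dagger f=f_1\pm e^{-i\theta}\hat f_2$ and $\lambda\cos\theta=m$, it follows that
\begin{equation}
\|e_\mp^\dagger f\|^2=\|f\|^2\pm2m\int_\Omega|f|^2d^2x. \label{stab}
\end{equation}
In particular, a regular solution obeying (\ref{bc}) vanishes. For solutions regular in $\Omega'$, the right-hand side of (\ref{id}) changes sign and $e_+$ and $e_-$ are interchanged in (\ref{stab}).

For a smooth scalar density $\rho$ on $C$, consider the potential
\begin{equation}
U\rho(x)=i\oint_Cg_0(x,y)\sigma_ne_+\rho(y)\,ds_y ,
\end{equation}
which is regular in both regions. Near the diagonal, $g_0=(i/2\pi)\sigma_l(x-y)_l/|x-y|^2$ up to a logarithmic term. By the Plemelj formulae, the limits of $U\rho$ from $\Omega$ and from $\Omega'$ are
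\begin{equation}
f^{\pm}=\pm\tfrac12e_+\rho+\mathrm{p.v.}\,U\rho .
\end{equation}
Hence $e_-^\dagger f^+=e_-^\dagger f^-$ and $e_+^\dagger f^\pm=\pm\rho+M\rho$, where $M$ has the kernel
\begin{equation}
M(y,y')=ie_+^\dagger(y)g_0(y,y')\sigma_n(y')e_+(y').
\end{equation}
The Cauchy singularity of this kernel is proportional to $e_+^\dagger\sigma_3e_+=0$. Thus the kernel is at most logarithmic and $M$ is bounded.

Applying (\ref{stab}) in the two regions, we obtain
\begin{equation}
\|\rho+M\rho\|=\|e_+^\dagger f^+\|\leqslant\|e_-^\dagger f^+\|=\|e_-^\dagger f^-\|\leqslant\|e_+^\dagger f^-\|=\|\rho-M\rho\|.
\end{equation}
Therefore $\re\langle\rho,M\rho\rangle\leqslant0$. With $\delta=1/(1+\|M\|^2)$ this gives $\|1-\delta+\delta M\|^2\leqslant(1-\delta)^2+\delta^2\|M\|^2=1-\delta$. Consequently
\begin{equation}
(1-M)^{-1}=\delta\sum_{l=0}^\infty(1-\delta+\delta M)^l,\qquad\|(1-M)^{-1}\|\leqslant1. \label{series}
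\end{equation}
The series converges geometrically for every $C$ and $\kappa$.

The Green function in $\Omega$ is now
\begin{equation}
g=g_0+g_{\mathrm b},\qquad g_{\mathrm b}(\cdot,x')=U\rho_{x'},\qquad\rho_{x'}=(1-M)^{-1}e_+^\dagger g_0(\cdot,x'), \label{sol}
\end{equation}
where $\rho_{x'}$ is a row with one entry for each column of $g_0$. To verify this, evaluate $g_0+U\rho_{x'}$ in $\Omega'$. It is regular there, and its boundary value is annihilated by $e_+^\dagger$. By (\ref{stab}) it vanishes in $\Omega'$. Its boundary value from $\Omega$ is then $e_+\rho_{x'}$, which obeys (\ref{bc}).

From (\ref{series}) we have $|g_{\mathrm b}(x,x')|\leqslant2\|g_0(\cdot,x)\|\,\|g_0(\cdot,x')\|$, and similarly for derivatives. Matrices are measured in the Hilbert--Schmidt norm. At separated points $g_0$ decreases exponentially with $\lambda$, so the integrals over $\kappa$ below converge exponentially away from $C$.

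If $r$ and $r'$ exceed the radial coordinate of every point of $C$, then (\ref{g0}) and (\ref{sol}) give
\begin{equation}
g_{\mathrm b}=\frac{q\lambda}{2\pi}\sum_{\nu,\nu'}\cK_\nu(x)R_{\nu\nu'}\cK_{\nu'}^\dagger(x'),\qquad
R_{\nu\nu'}=\frac{iq\lambda}{2\pi}\oint_C\cI_\nu^\dagger\sigma_ne_+(1-M)^{-1}e_+^\dagger\cI_{\nu'}\,ds. \label{R}
\end{equation}
For points closer to the string than every point of $C$, the same formulae hold with $\cI\leftrightarrow\cK$.

\section{Fermionic condensate}
\label{sec:FC}

The sum over negative frequency modes is the kernel of the projector
\begin{equation}
\Theta(-H)=\frac12-\frac1{2\pi}\int_{-\infty}^{\infty}d\xi\,\frac{H}{h^2+k^2+\xi^2}. \label{proj}
\end{equation}
We subtract the boundary-free kernel, which removes all contact terms, and denote the remaining parts of the VEVs by $\vb{\cdots}$. Only the boundary-free parts need renormalization, and they are known \cite{Beze08,Maio}. Next we integrate with $dk/2\pi$, set $\kappa^2=k^2+\xi^2$, and use
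\begin{equation}
\frac{h}{h^2+\kappa^2}=\frac{G+G^\dagger}{2},\qquad\frac{1}{h^2+\kappa^2}=\frac{G-G^\dagger}{2i\kappa}.
\end{equation}
The trace with $\gamma^0$ gives
\begin{equation}
\vb{\bar\psi\psi}=-\frac1\pi\int_0^\infty d\kappa\,\kappa\re\tr[\sigma_3e^{i\theta\sigma_3}g_{\mathrm b}(x,x)]. \label{FC}
\end{equation}
Together with (\ref{series}) and (\ref{sol}), this determines the condensate for any cross section.

For a massless field $\theta=\pi/2$, and the boundary-free condensate vanishes. Apply Green's identity to $g(\cdot,x)$ and $g(\cdot,x')$. With $g=e_+\rho$ on $C$ and $e_+^\dagger\sigma_ne_+=-2\sin\theta$, it reads
\begin{equation}
g(x,x')-g(x',x)^\dagger=i\oint_Cg(y,x)^\dagger\sigma_ng(y,x')\,ds=-2i\sin\theta\oint_C\rho_x^\dagger\rho_{x'}\,ds .
\end{equation}
The Hermitian kernel $g_0$ cancels on the left. For $m=0$ we get $\im\tr g_{\mathrm b}(x,x)=-\|\rho_x\|^2$, and (\ref{FC}) becomes
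\begin{equation}
\langle\bar\psi\psi\rangle=-\frac1\pi\int_0^\infty d\lambda\,\lambda\,\|\rho_x\|^2 .
\end{equation}
Since $g_0(\cdot,x)$ is regular in $\Omega'$, Eq.~(\ref{stab}) gives $\|e_+^\dagger g_0\|=\|g_0\|\neq0$. Thus $\rho_x\neq0$, and by (\ref{series})
\begin{equation}
0<-\langle\bar\psi\psi\rangle\leqslant\frac1\pi\int_0^\infty d\lambda\,\lambda\oint_C|g_0(y,x)|^2ds_y . \label{sign}
\end{equation}
Hence the massless condensate is negative on both sides of the shell, for every shape, angle deficit and flux under consideration.

For $q=1$ and $\alpha=0$ one has $|g_0|^2=\lambda^2(K_0^2+K_1^2)/2\pi^2$, with the argument $\lambda|x-y|$. Using $\int_0^\infty u^3(K_0^2+K_1^2)du=1$, we find
\begin{equation}
0<-\langle\bar\psi\psi\rangle\leqslant\frac1{2\pi^3}\oint_C\frac{ds_y}{|x-y|^4}.
\end{equation}
At a small distance $d$ from $C$ the right-hand side behaves as $1/(4\pi^2d^3)$. This equals the near-wall term found in \cite{Beze08}, so the constant is optimal.

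\section{Energy-momentum tensor}
\label{sec:EMT}

The energy density, the axial pressure and the transverse stresses are the traces of (\ref{proj}) with $H$, with $k\tau_1$ and with $-\frac i2\tau_3\sigma_{(i}(\partial-\partial')_{l)}$. Up to a contact term, $H^2$ in the numerator may be replaced by $-\xi^2$. Both $\xi^2$ and $k^2$ average to $\kappa^2/2$. We obtain
\begin{align}
\vb{T_0^0}=\vb{T_3^3}&=\frac1{2\pi}\int_0^\infty d\kappa\,\kappa^2\im\tr[e^{i\theta\sigma_3}g_{\mathrm b}(x,x)], \label{T00}\\
\vb{T^{il}}&=-\frac1{2\pi}\int_0^\infty d\kappa\,\kappa\im\tr[\sigma_{(i}(\partial-\partial')_{l)}g_{\mathrm b}(x,x')]_{x'=x}, \label{Til}
\end{align}
where $i,l$ are transverse Cartesian indices. The other components vanish, either by the trace over $\tau_l$ or because the integrand is odd in $k$. The field equation gives $\vb{T^\mu_\mu}=m\vb{\bar\psi\psi}$.

The conjugation $f\to\sigma_1\bar f$ preserves (\ref{eq}) and (\ref{bc}) and reverses $\alpha$. It acts as
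\begin{equation}
\cI_\nu\to i\cI_{-\nu},\qquad\cK_\nu\to-i\cK_{-\nu},\qquad g\to-\sigma_1\bar g\sigma_1, \label{conj}
\end{equation}
and leaves (\ref{FC}), (\ref{T00}) and (\ref{Til}) unchanged. From now on we take $0\leqslant\alpha<1/2$. The smallest value of $|\nu|$ is then attained at
\begin{equation}
\nu=\nu_0=q(1/2-\alpha).
\end{equation}

Let $V=K$ for the expansion (\ref{R}) and $V=I$ for its interior counterpart. A diagonal element $R=R_{\nu\nu}$ contributes
\begin{align}
\vb{\bar\psi\psi}^{(\nu)}&=-\frac q{2\pi^2}\int_m^\infty d\lambda\,\lambda^2\re[R(e^{i\theta}V_-^2-e^{-i\theta}V_+^2)],\notag\\
\vb{T_0^0}^{(\nu)}&=\frac q{4\pi^2}\int_m^\infty d\lambda\,\lambda^2\kappa\im[R(e^{i\theta}V_-^2+e^{-i\theta}V_+^2)], \label{diag}\\
\vb{T_\phi^\phi}^{(\nu)}&=\pm\frac{q\nu}{\pi^2r}\int_m^\infty d\lambda\,\lambda^2V_-V_+\re R .\notag
\end{align}
The argument of $V_\pm$ is $\lambda r$, and the upper sign refers to $V=K$. Such an element gives no $T^r_\phi$, and $T_r^r$ follows from the trace relation.

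For the coaxial circle $r=a$ the matrix is diagonal, and (\ref{bc}) gives
\begin{equation}
R^{\rm int}=\frac{K_+-e^{i\theta}K_-}{I_++e^{i\theta}I_-},\qquad R^{\rm ext}=\frac{I_+-e^{i\theta}I_-}{K_++e^{i\theta}K_-},
\end{equation}
with the argument $\lambda a$. For $\alpha=0$, the first expression reproduces the interior VEVs of \cite{Beze08}. The exterior formulae of that paper keep the normal directed away from the axis, which amounts to $e^{i\theta}\to-e^{i\theta}$ in $R^{\rm ext}$. This is why the massless exterior condensate given there is positive. We use the normal pointing out of the region occupied by the field, as in \cite{Beze12,Site}.

\section{Vacuum densities in the exterior region}
\label{sec:Ext}

Let $C$ be a single curve encircling the string, and let $\Omega$ be its exterior. Denote by $b$ the largest value of $r$ on $C$. We consider the limit $b\to0$ with the shape of $C$, the mass and the observation point fixed. For a massless field this is also the large distance limit. The appendix shows that $R_{\nu\nu'}$ contributes $O(b^{|\nu|+|\nu'|})$ to the VEVs, and that the limit may be taken under the sums and integrals.

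\subsection{Reflection coefficients}

The variable $W=w^q$ maps the cone onto a plane. Let $\Phi(W)=W+O(1)$ map the exterior of the image of $C$ conformally onto the exterior of a circle $|\Phi|=a_c^q$. Thus $a_c^q$ is the logarithmic capacity of the image of $C$. The function $\zeta(w)=\Phi(w^q)^{1/q}$ maps $\Omega$ onto the region $|\zeta|>a_c$ of the same cone. By the Kellogg--Warschawski theorem \cite{Pomm}, it is smooth up to $C$ and $\zeta'\neq0$ there.

In this subsection $\nu=\nu_0$ and lengths are measured in units of $b$, so that the limit is $\lambda\to0$ at fixed $\theta$. On $C$ one has $n=-(\zeta/a_c)\overline{\zeta'}/|\zeta'|$. It follows that the spinor
\begin{equation}
F_1=\sqrt{\zeta'}\,\zeta^{\nu-1/2},\qquad F_2=-ie^{i\theta}a_c^{2\nu}\,\overline{\sqrt{\zeta'}\,\zeta^{-\nu-1/2}} \label{F}
\end{equation}
obeys (\ref{bc}). It also solves (\ref{eq}) with $\lambda=0$. For $\lambda>0$, let $f=\cI_\nu+v$ be the solution obeying (\ref{bc}) with $v$ regular in $\Omega$. As in (\ref{sol}), its boundary value is $e_+(1-M)^{-1}e_+^\dagger\cI_\nu$. We now show that
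\begin{equation}
\lim_{\lambda\to0}\|f/N-F\|=0,\qquad N=\frac{(\lambda/2)^{\nu-1/2}}{\Gamma(\nu+1/2)}. \label{conv}
\end{equation}

As $\lambda\to0$, $\cI_\nu/N$ tends to $F^{(0)}=(w^{\nu-1/2},0)^T$. Since $0<\nu<q$, suitable multiples of $\cK_{\nu-lq}$ with $l\geqslant1$, and of $\cK_{\nu+lq}$ with $l\geqslant0$, tend to
\begin{equation}
(w^{\nu-lq-1/2},0)^T\qquad\text{and}\qquad(0,\bar w^{-\nu-lq-1/2})^T .
\end{equation}
The functions $w^{1/2-\nu}F_1-1$ and $w^{\nu+1/2}\bar F_2$ are analytic in the variable $w^{-q}$ in a Jordan domain and continuous on its closure. The first vanishes at the origin. By Walsh's theorem \cite{Wals}, such functions are uniform limits of polynomials. We can therefore add finitely many $\cK_{\nu'}$ to $\cI_\nu/N$ and obtain a solution $\tilde f$ whose limit is as close to $F$ as we wish, uniformly on any given bounded part of $\Omega\cup C$. The difference $f/N-\tilde f$ is regular in $\Omega$, so (\ref{stab}) gives
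\begin{equation}
\|f/N-\tilde f\|\leqslant\|e_-^\dagger(f/N-\tilde f)\|=\|e_-^\dagger(F-\tilde f)\|\leqslant\sqrt2\,\|F-\tilde f\|. \label{trial}
\end{equation}
This proves (\ref{conv}).

We insert this limit in (\ref{R}). For counterclockwise orientation $n\,ds=i\,dw$, and
\begin{equation}
R_{\nu\nu}\approx\frac{q\lambda N^2}{2\pi}\oint_C\bar w^{\nu-1/2}F_2\,d\bar w=-\frac{2e^{i\theta}}{\Gamma^2(\nu+1/2)}\Big(\frac{\lambda a_c}2\Big)^{2\nu}. \label{R0}
\end{equation}
The integral was evaluated by moving the contour to infinity.

For $\alpha>0$ all other elements are of higher order. For $\alpha=0$ we must also consider $\nu'=-\nu=-q/2$. By (\ref{conj}), $R_{-\nu,-\nu}$ contributes to the VEVs as much as $R_{\nu\nu}$. The limit of $R_{-\nu,\nu}/\lambda^q$ is proportional to
\begin{equation}
\oint_Cw^{(q-1)/2}F_1\,dw=\frac1q\oint\sqrt{\Phi'(W)}\,dW=0, \label{off}
\end{equation}
because $\Phi'=1+O(W^{-2})$. The same holds for $R_{\nu,-\nu}$ by (\ref{conj}).

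\subsection{Fermionic condensate and energy-momentum tensor}

Substitution of (\ref{R0}) in (\ref{diag}) gives, up to terms $o(b^{2\nu_0})$,
\begin{align}
\vb{\bar\psi\psi}&\approx-D\int_{mr}^\infty du\,u^{2\nu_0}\big[(u^2-2m^2r^2)K_{\nu_0-1/2}^2(u)+u^2K_{\nu_0+1/2}^2(u)\big],\notag\\
\vb{T_0^0}&\approx-mD\int_{mr}^\infty du\,u^{2\nu_0}(u^2-m^2r^2)K_{\nu_0-1/2}^2(u), \label{thin}\\
\vb{T_\phi^\phi}&\approx-2\nu_0mD\int_{mr}^\infty du\,u^{2\nu_0+1}K_{\nu_0-1/2}(u)K_{\nu_0+1/2}(u),\notag
\end{align}
where
\begin{equation}
D=\frac{N_0\,q}{\pi^2\Gamma^2(\nu_0+1/2)\,r^3}\Big(\frac{a_c}{2r}\Big)^{2\nu_0},
\end{equation}
with $N_0=2$ for $\alpha=0$ and $N_0=1$ otherwise. At this order the VEVs do not depend on $\phi$, and the shell acts as a coaxial circle of radius $a_c$. The same effective radius serves for all masses and fluxes. The condensate in (\ref{thin}) is negative, because $K_{\nu_0+1/2}>K_{\nu_0-1/2}$. For $m=0$ the integral (\ref{KK}) gives
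\begin{equation}
\langle\bar\psi\psi\rangle\approx-\frac{N_0\,q(2\nu_0+1)}{4\pi^2r^3}\Big(\frac{a_c}r\Big)^{2\nu_0}.
\end{equation}

To relate $a_c$ to the geometry, expand the inverse map:
\begin{equation}
w=\zeta\sum_{l=0}^\infty c_l\Big(\frac{a_c}\zeta\Big)^{lq},\qquad\sqrt{\frac{dw}{d\zeta}}=\sum_{l=0}^\infty s_l\Big(\frac{a_c}\zeta\Big)^{lq},\qquad c_0=s_0=1. \label{sl}
\end{equation}
By Parseval's formula, the enclosed area $A=\frac12\im\oint\bar w\,dw$ equals $\frac12\phi_0a_c^2\sum_l(1-lq)|c_l|^2$, and the perimeter is $L_C=\phi_0a_c\sum_l|s_l|^2$. This gives the conical version of the classical capacity inequalities,
\begin{equation}
\sqrt{2A/\phi_0}\leqslant a_c\leqslant L_C/\phi_0 . \label{iso}
\end{equation}
Hence the coaxial circle minimizes the magnitudes in (\ref{thin}) at fixed area and maximizes them at fixed perimeter. For $q>1$ it is the only curve that does so.

\subsection{Energy-momentum tensor for a massless field}

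For $m=0$ the tensor in (\ref{thin}) vanishes, and the next order is needed. We find it for $\alpha=0$, so that $\nu=q/2$, and first assume $q>1$.

Elements with $|\nu'|+|\nu''|\geqslant2q$ contribute $o(b^{q+1})$. The elements $R_{\pm\nu,\mp\nu}$ drop out of (\ref{T00}) and (\ref{Til}) exactly. Indeed, $\cK_{-\nu}^\dagger\propto\cK_\nu^T\sigma_1$, the matrix $\sigma_1\sigma_3$ is antisymmetric, and $\sigma_1\sigma_{1,2}$ are symmetric. By (\ref{diag}) and (\ref{conj}), only $\re R_{\nu\nu}$ remains to be found.

Write $\cI=\cI_\nu$. Formula (\ref{R}) states that $-2\pi R_{\nu\nu}/q\lambda=\langle\cI_1,\hat f_2\rangle-\langle\hat\cI_2,f_1\rangle$. We eliminate the first term by applying (\ref{id}) to $v=f-\cI$ in $\Omega$ and to $\cI$ in $\Omega'$. Using $\hat f_2=e^{i\theta}f_1$, we obtain the exact relation
\begin{equation}
-\frac{2\pi}{q\lambda}R_{\nu\nu}=e^{i\theta}\|f_1\|^2+\lambda\int_\Omega|v|^2d^2x+\lambda\int_{\Omega'}|\cI|^2d^2x-2\re\langle\hat\cI_2,f_1\rangle . \label{range}
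\end{equation}
It plays the role of Bethe's effective range formula \cite{Beth}. For $m=0$ the first term is imaginary. Moreover, $\hat\cI_2\approx-\lambda N\bar nw^{\nu+1/2}/(q+1)$, so the limit of the last term follows from (\ref{conv}).

For the second term we need convergence in $\Omega$. By (\ref{eq}), the function $|f/N-\tilde f|^2$ is subharmonic, and it vanishes at infinity. Its mean over $|\zeta|=\mathrm{const}$ therefore does not increase with $|\zeta|$. Together with (\ref{trial}), this shows that $v/N\to F-F^{(0)}$ in $L^2$ on bounded parts of $\Omega$. By the mean value inequality the convergence is uniform on each circle $r=L>b$. Outside such a circle, (\ref{id}) gives
\begin{equation}
\int_{r>L}|v|^2d^2x=\frac{\phi_0L}\lambda\sum_{\nu'}|R_{\nu'\nu}|^2K_{\nu'-1/2}(\lambda L)K_{\nu'+1/2}(\lambda L)\leqslant\frac L{q-1}\oint_{r=L}|v|^2ds, \label{tail}
\end{equation}
where we used $K_{\mu+1}(u)\geqslant2\mu K_\mu(u)/u$. After division by $N^2$, the limit of the right-hand side is $O(L^{1-q})$. Hence $v/N$ converges in $L^2(\Omega)$.

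It follows that $\re R_{\nu\nu}\approx-q\lambda^2N^2B/2\pi$, with
\begin{equation}
B=\int_\Omega|F-F^{(0)}|^2d^2x+\int_{\Omega'}r^{q-1}d^2x+\frac2{q+1}\re\oint_Cn\,\bar w^{\nu+1/2}F_1\,ds .
\end{equation}
Let $\Omega_L$ be the part of $\Omega$ with $r<L$. By Stokes' theorem, the last term equals
\[
2\re\int_{\Omega_L}\bar w^{\nu-1/2}F_1\,d^2x-\frac{2\phi_0L^{q+1}}{q+1}.
\]
Therefore
\begin{equation}
B=\lim_{L\to\infty}\Big[\int_{\Omega_L}|F|^2d^2x-\frac{\phi_0L^{q+1}}{q+1}\Big].
\end{equation}

The cutoff $r<L$ may be replaced by $|\zeta|<L$. The relative displacement of the two curves is of order $L^{-q}$ and has zero angular mean at that order, so the difference is $O(L^{1-q})$. From (\ref{F}),
\[
|F|^2d^2x=|dw/d\zeta|\,\big(|\zeta|^{q-1}+a_c^{2q}|\zeta|^{-q-1}\big)\,d^2\zeta .
\]
Using (\ref{sl}) and integrating term by term, we find
\begin{equation}
B=\phi_0a_c^{q+1}\sum_{l=0}^\infty|s_l|^2\Big(\frac1{2lq-q-1}+\frac1{2lq+q-1}\Big)=\frac{2\phi_0a_c^{q+1}}{q^2-1}\,S,
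\end{equation}
with the shape factor
\begin{equation}
S=1+(q^2-1)\sum_{l=1}^\infty\frac{(2lq-1)\,|s_l|^2}{(2lq-1)^2-q^2}. \label{S}
\end{equation}
Thus $\re R_{\nu\nu}\approx-2\lambda^2N^2a_c^{q+1}S/(q^2-1)$. Inserting this in (\ref{diag}), doubling for the mode $-\nu$ and using (\ref{KK}), we arrive at (no summation over $\mu$)
\begin{equation}
\vb{T_\mu^\mu}\approx\frac{q^2(q+1)A_\mu\,S}{\pi^2(q-1)(q+2)\,r^4}\Big(\frac{a_c}r\Big)^{q+1}, \label{m0}
\end{equation}
where
\begin{equation}
A_0=A_3=\frac{q+3}{2(q+4)},\qquad A_r=\frac1{q+4},\qquad A_\phi=-1 .
\end{equation}

For the coaxial circle $S=1$, and (\ref{m0}) is the result of \cite{Beze08}. Every coefficient in the sum (\ref{S}) is positive, so $S>1$ for all other curves. The distant boundary-induced energy density is therefore positive for every shape, and by (\ref{iso}) the coaxial circle minimizes it at fixed area. As an example, take $q=2$ and a centred ellipse with semiaxes $a_1,a_2$, with opposite points identified. Then $w=\zeta+\varepsilon a_c^2/\zeta$ with $\varepsilon=(a_1-a_2)/(a_1+a_2)$, and
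\begin{equation}
a_c=\frac{a_1+a_2}2,\qquad s_l=\binom{1/2}{l}(-\varepsilon)^l,\qquad S=1+\frac9{20}\varepsilon^2+O(\varepsilon^4).
\end{equation}

For $q=1$ we have $N=1$, and the terms of (\ref{tail}) with $|\nu'|\geqslant3/2$ remain bounded by the same argument. By (\ref{R0}), the term $\nu'=1/2$ grows as $2\pi a_c^2\ln(1/\lambda b)$. By (\ref{off}), the term $\nu'=-1/2$ is of smaller order. Hence $\re R_{\nu\nu}\approx-(\lambda a_c)^2\ln(1/\lambda b)$, and (\ref{m0}) holds with $S/(q-1)$ replaced by $\ln(r/a_c)$.

\section{Bounds for a general core}
\label{sec:Core}

We now give up the bag condition. We assume that the Hamiltonian has the form (\ref{H}), where $h$ is a self-adjoint Dirac operator that coincides with the ideal string operator for $r>b$. The core may contain any transverse vector potential, any position-dependent mass, and walls of any shape with any self-adjoint condition for $h$. Its metric may be any $\mathcal N^2(x)(dt^2-dz^2)-\gamma_{il}(x)dx^idx^l$, since a conformal rescaling moves $\mathcal N$ into the mass and the transverse metric. No rotational symmetry is assumed. Formulae (\ref{FC}), (\ref{T00}) and (\ref{Til}) remain valid for $r>b$, with $g_{\mathrm b}=g-g_0$.

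Let $f=g(\cdot,x')\chi$, where $\chi$ is a constant spinor. For $b<r<r'$,
\begin{equation}
f=\sum_\nu(c_\nu\cI_\nu+d_\nu\cK_\nu),\qquad c_\nu=\frac{q\lambda}{2\pi}\cK_\nu^\dagger(x')\chi,\qquad\sum_\nu d_\nu\cK_\nu=g_{\mathrm b}\chi .
\end{equation}
The spinor $\Psi=e^{i\theta\sigma_3/2}f$ continues into the core as a solution of $(h-i\kappa)\Psi=0$. Its current has divergence $-2\kappa|\Psi|^2$, and self-adjointness excludes any net flow through the walls. Hence $\oint_{r=b}\Psi^\dagger\sigma_r\Psi\,ds\leqslant0$. With all Bessel functions taken at $\lambda b$, this reads
\begin{equation}
\sum_\nu\big[\sin\theta\,(K_-K_+|d_\nu|^2-I_-I_+|c_\nu|^2)+\im(\bar d_\nu c_\nu Y_\nu)\big]\leqslant0, \label{flux}
\end{equation}
where $Y_\nu=e^{i\theta}I_-K_++e^{-i\theta}I_+K_-$. The Wronskian gives
\[
|Y_\nu|^2=(\lambda b)^{-2}-4\sin^2\theta\,I_-I_+K_-K_+ .
\]
Put $P_\nu=K_-K_+$ and complete the square in (\ref{flux}). Since $\lambda\sin\theta=\kappa$,
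\begin{equation}
\sum_\nu P_\nu\Big|d_\nu-\frac{iY_\nu c_\nu}{2P_\nu\sin\theta}\Big|^2\leqslant\frac1{4\kappa^2b^2}\sum_\nu\frac{|c_\nu|^2}{P_\nu}.
\end{equation}
Because $|Y_\nu|\leqslant1/\lambda b$, the triangle inequality yields
\begin{equation}
\sum_\nu P_\nu|d_\nu|^2\leqslant\frac1{\kappa^2b^2}\sum_\nu\frac{|c_\nu|^2}{P_\nu}. \label{ball}
\end{equation}

There is an interior version, in which the region $r<b$ is that of the ideal string and the arbitrary structure lies outside. Then the inequality (\ref{flux}) is reversed, and (\ref{ball}) holds with $c_\nu\leftrightarrow d_\nu$ and $P_\nu=I_-I_+$. We cover both cases by writing $\cV=\cK$ or $\cI$. The Cauchy--Schwarz inequality gives, for any unitary $2\times2$ matrix $O$,
\begin{equation}
|\tr[O\,g_{\mathrm b}(x,x')]|\leqslant\frac{q\lambda}{2\pi\kappa b}\Big(\sum_\nu\frac{|\cV_\nu(x)|^2}{P_\nu}\Big)^{1/2}\Big(\sum_\nu\frac{|\cV_\nu(x')|^2}{P_\nu}\Big)^{1/2}.
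\end{equation}
The same argument applies to derivatives in $x$ or $x'$, which then act on $\cV_\nu$. We insert this in (\ref{FC}), (\ref{T00}) and (\ref{Til}) and use (\ref{A1}). For the condensate and for every orthonormal component of the tensor,
\begin{equation}
|\vb{\bar\psi\psi}|\leqslant Z_1,\qquad|\vb{T^{\mu\mu'}}|\leqslant\sqrt{Z_1Z_3}, \label{bound}
\end{equation}
where
\begin{equation}
Z_l=\frac q{\pi^2b}\sum_\nu\int_0^\infty d\kappa\,p_\nu^lX_\nu,\qquad p_\nu=\lambda+\frac{2|\nu|+1}r,\qquad X_\nu=\frac{V_-(\lambda r)V_+(\lambda r)}{V_-(\lambda b)V_+(\lambda b)}.
\end{equation}
For given $q$ and $\alpha$, the right-hand sides depend on the core only through $b$.

The quantities $Z_l$ are estimated in the appendix. For large $q$, at fixed $\alpha$, $r$ and $b$, the induced VEVs in either region are
\begin{equation}
O\big(q^4e^{-q(1-2\alpha)|\ln(r/b)|}\big). \label{largeq}
\end{equation}
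The circular bag of \cite{Beze08} attains this exponent for $\alpha=0$. For a thin core, $r\geqslant4b$, we find
\begin{equation}
r^3|\vb{\bar\psi\psi}|,\quad r^4|\vb{T^{\mu\mu'}}|\ \leqslant\ \mathrm{const}\times
\begin{cases}(b/r)^{q(1-2\alpha)-1},&q(1-2\alpha)>1,\\ 1/\ln(r/b),&q(1-2\alpha)=1,\end{cases} \label{univ}
\end{equation}
where the constant depends on $q$ and $\alpha$ alone.

The rates in (\ref{univ}) cannot be improved for the class as a whole. Consider the self-adjoint condition $\Psi_1=0$ on $r=b$. It gives $R=-I_-(\lambda b)/K_-(\lambda b)$, and by (\ref{diag})
\begin{equation}
\vb{T_0^0}=\frac q{4\pi^2}\sum_\nu\int_0^\infty d\kappa\,\kappa^3\,\frac{I_-(\lambda b)}{K_-(\lambda b)}\big[K_+^2(\lambda r)-K_-^2(\lambda r)\big].
\end{equation}
As $b\to0$ the term $\nu=\nu_0$ dominates, and its integrand is positive. The ratio $I_{\nu_0-1/2}/K_{\nu_0-1/2}$ is of order $b^{2\nu_0-1}$ for $\nu_0>1/2$ and of order $1/\ln(1/\lambda b)$ for $\nu_0=1/2$. These are the rates in (\ref{univ}). For $\nu_0<1/2$ the ratio tends to $(2/\pi)\cos\pi\nu_0\neq0$, whereas the bag contribution (\ref{thin}) tends to zero.

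We conclude that the zero thickness limit is independent of the core if and only if $q(1-2\alpha)\geqslant1$. The threshold agrees with the known condition for the absence of normalizable irregular modes \cite{Beze12,Sous}.

\section{Conclusion}
\label{sec:Conc}

We have extended the fermionic Casimir densities of \cite{Beze08} from the coaxial circle to cylinders of any smooth cross section, in the presence of a magnetic flux. The VEVs are given by (\ref{FC}), (\ref{T00}) and (\ref{Til}), with the Green function (\ref{sol}) represented by the convergent series (\ref{series}). For a massless field the condensate is always negative and obeys (\ref{sign}).

Outside a thin cylinder the leading terms (\ref{thin}) depend on the shape only through the effective radius $a_c$. The massless energy-momentum tensor (\ref{m0}) contains in addition the factor (\ref{S}). At fixed area, all these terms are smallest for the coaxial circle.

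The bounds (\ref{bound}) do not depend on the shape, the boundary condition or the internal fields. For $q(1-2\alpha)>1$ they show that the error of the zero thickness model is at most of order $(b/r)^{q(1-2\alpha)-1}$, and this order is attained. For a massless field without flux the worst case exceeds the bag energy density by a factor of order $(r/b)^2$. A bag wall can therefore seriously underestimate finite core effects, particularly for realistic strings, where $q$ is close to one.

Some cases are not covered. We have excluded half-integer flux, and (\ref{m0}) was derived for zero flux only. Section \ref{sec:Core} requires the structure (\ref{H}). In particular, it does not apply to cores that break the boost invariance along the string, such as charged or current-carrying ones.

\appendix

\section{Estimates for the mode sums}

We use standard properties of the modified Bessel functions \cite{NIST}. The integrals in the text follow from
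\begin{equation}
\int_0^\infty du\,u^{s-1}K_\mu(u)K_{\mu'}(u)=\frac{2^{s-3}}{\Gamma(s)}\prod_{\pm,\pm}\Gamma\Big(\frac{s\pm\mu\pm\mu'}2\Big),\qquad s>|\mu|+|\mu'|. \label{KK}
\end{equation}

We begin with the limit taken in section \ref{sec:Ext}. For $\mu>-1/2$,
\[
I_{\mu+1}(u)\leqslant I_\mu(u)\leqslant\frac{(u/2)^\mu e^u}{\Gamma(\mu+1)},\qquad
K_\mu(u)\leqslant K_{\mu+1}(u)\leqslant\frac{\Gamma(\mu+1)}2\Big(\frac4u\Big)^{\mu+1}e^{-u/2}.
\]
Equations (\ref{series}) and (\ref{R}) give $|R_{\nu\nu'}|\leqslant(q\lambda/\pi)\|\cI_\nu\|\,\|\cI_{\nu'}\|$. For a fixed shape it follows that
\begin{equation}
|R_{\nu\nu'}|\,|\cK_\nu(x)|\,|\cK_{\nu'}(x)|\leqslant\mathrm{const}\,\Big(\frac{2b}r\Big)^{|\nu|+|\nu'|}\frac{e^{-\lambda(r-2b)}}{\lambda r}. \label{dom}
\end{equation}
A derivative adds a factor $p_\nu$ or $p_{\nu'}$, by (\ref{A1}) below. For $r\geqslant4b$ this is a summable and integrable majorant, so dominated convergence applies. For $m=0$, $R_{\nu\nu}$ depends only on $\lambda b$. The majorant needed for (\ref{m0}) is then supplied by the asymptotic form of $\re R_{\nu\nu}$ for $\lambda b<1/2$ and by (\ref{dom}) for $\lambda b\geqslant1/2$.

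We turn to section \ref{sec:Core}. The recurrence relations, together with the logarithmic convexity of $K_\mu$ in $\mu$, show that $I_\mu/I_{\mu+1}$ and $K_{\mu+1}/K_\mu$ lie between $1$ and $1+2(\mu+1)/u$ for $\mu>-1/2$. Taking $\mu=|\nu|-1/2$ and using the formulae for the derivatives, we get
\begin{equation}
|\cV_\nu|^2\leqslant\frac{2p_\nu}\lambda V_-(\lambda r)V_+(\lambda r),\qquad|\nabla\cV_\nu|\leqslant p_\nu|\cV_\nu|. \label{A1}
\end{equation}
For $\mu\geqslant0$ the function $u^\mu K_\mu$ decreases and $u^{-\mu}I_\mu$ increases. Also
\[
(uK_-K_+)'=-u(K_-^2+K_+^2)\leqslant-2uK_-K_+,\qquad(uI_-I_+)'=u(I_-^2+I_+^2)\geqslant2uI_-I_+ .
\]
Hence, for $|\nu|\geqslant1/2$ and in both regions,
\begin{equation}
X_\nu\leqslant\min\big\{e^{-2|\nu||\ln(r/b)|},\ (b/r)\,e^{-2\lambda|r-b|}\big\}. \label{A2}
\end{equation}
We use the first bound for $\lambda|r-b|<|\nu||\ln(r/b)|$ and the second otherwise. For large $q$ this gives $Z_l=O(q^{l+2}e^{-2\nu_0|\ln(r/b)|})$, which proves (\ref{largeq}).

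For $r\geqslant4b$, apply the first bound in (\ref{A2}) between the radii $b$ and $r/2$, and the second between $r/2$ and $r$. The result is $X_\nu\leqslant(2b/r)^{2|\nu|}e^{-\lambda r}$, and so
\[
Z_l\leqslant\mathrm{const}\;r^{-l-2}(b/r)^{2\nu_0-1}.
\]
This is the first line of (\ref{univ}). For $|\nu|=1/2$ we may keep the additional factor $K_0(\lambda r/2)/K_0(\lambda b)\leqslant1$ in the bound on $X_\nu$. For $\lambda<(rb)^{-1/2}$ its denominator exceeds a constant times $\ln(r/b)$, and its numerator is integrable. The remaining range of $\lambda$ is suppressed by $e^{-\lambda r}$. This gives the second line of (\ref{univ}).

\begin{thebibliography}{99}

\bibitem{Vile} A. Vilenkin and E. P. S. Shellard, \textit{Cosmic Strings and Other Topological Defects} (Cambridge University Press, 1994).

\bibitem{Beze08} E. R. Bezerra de Mello, V. B. Bezerra, A. A. Saharian and A. S. Tarloyan, Phys. Rev. D \textbf{78}, 105007 (2008), arXiv:0809.0844.

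\bibitem{Bell11} S. Bellucci, E. R. Bezerra de Mello and A. A. Saharian, Phys. Rev. D \textbf{83}, 085017 (2011).

\bibitem{Beze12} E. R. Bezerra de Mello, F. Moraes and A. A. Saharian, arXiv:1111.0199.

\bibitem{Flat} E. R. Bezerra de Mello, A. A. Saharian and S. V. Abajyan, arXiv:1209.3030.

\bibitem{Ambr} V. E. Ambru\c{s} and E. Winstanley, arXiv:1512.05239.

\bibitem{Maio} M. S. Maior de Sousa, R. F. Ribeiro and E. R. Bezerra de Mello, arXiv:1610.05599.

\bibitem{Site} Yu. A. Sitenko, arXiv:2103.06222.

\bibitem{Grah} N. Graham and H. Weigel, arXiv:2608.03864.

\bibitem{Carv} G. G. Carvalho and E. Bittencourt, arXiv:2611.03683.

\bibitem{Alle} B. Allen, B. S. Kay and A. C. Ottewill, Phys. Rev. D \textbf{53}, 6829 (1996).

\bibitem{Hans} T. H. Hansson and R. L. Jaffe, Phys. Rev. D \textbf{28}, 882 (1983).

\bibitem{Behr} J. Behrndt, M. Holzmann and A. Mas, Ann. Henri Poincar\'e \textbf{21}, 2681 (2020).

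\bibitem{Kerz} N. Kerzman and E. M. Stein, Math. Ann. \textbf{236}, 85 (1978).

\bibitem{Wipf} A. Wipf and S. D\"urr, arXiv:hep-th/9412018.

\bibitem{Kats} M. I. Katsnelson and F. Guinea, Phys. Rev. B \textbf{78}, 075417 (2008).

\bibitem{Chri} T. J. Christiansen and K. Datchev, arXiv:2210.05744.

\bibitem{Bimo} G. Bimonte, T. Emig and M. Kardar, arXiv:1307.3993; E. Eisenriegler and T. W. Burkhardt, arXiv:1602.04483.

\bibitem{Weyl} H. Weyl, Math. Ann. \textbf{68}, 220 (1910).

\bibitem{Venk} P. S. Venkataram, S. Molesky, P. Chao and A. W. Rodriguez, Phys. Rev. A \textbf{101}, 052115 (2020).

\bibitem{Berr} M. V. Berry and R. J. Mondragon, Proc. R. Soc. Lond. A \textbf{412}, 53 (1987); R. D. Benguria, S. Fournais, E. Stockmeyer and H. Van Den Bosch, Ann. Henri Poincar\'e \textbf{18}, 1371 (2017).

\bibitem{Sous} P. de Sousa Gerbert, Phys. Rev. D \textbf{40}, 1346 (1989).

\bibitem{Pomm} Ch. Pommerenke, \textit{Boundary Behaviour of Conformal Maps} (Springer, 1992), Ch.~3.

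\bibitem{Wals} J. L. Walsh, \textit{Interpolation and Approximation by Rational Functions in the Complex Domain} (American Mathematical Society, 1935), Ch.~II.

\bibitem{Beth} H. A. Bethe, Phys. Rev. \textbf{76}, 38 (1949).

\bibitem{NIST} F. W. J. Olver et al. (eds.), \textit{NIST Handbook of Mathematical Functions} (Cambridge University Press, 2010), Ch.~10.

\end{thebibliography}

\end{document}
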